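# The macroscopic scale of quantum theory is exactly $\sqrt N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallego and Dakić showed that collective measurements of resolution $\sqrt N$ on $N$ particles can retain the quantum formalism as $N\to\infty$. They conjectured that this survives decoherence and losses between any number of consecutive measurements, and asked whether infinite-dimensional particles allow quantum effects at a coarser resolution. We settle both questions. We prove the conjecture for noise of any strength and particles of any dimension, with a finite-$N$ error bound, and show that their one-oscillator representation must be enlarged for it to hold. We then prove that, at resolution $\Delta$, every state is described up to an error $O(N/\Delta^2)$ by a single local and macrorealistic model. The error depends neither on the dimension nor on the number of settings. The proof rests on a dimension-free quantum de Finetti theorem for averages.

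## I. Introduction

A large system is usually observed through sums of single-particle quantities, read with limited precision. Such observations are expected to look classical when the precision is poor enough. To locate this transition one needs quantum behaviour that withstands realistic noise at some resolution, and a proof that nothing quantum remains beyond it.

Gallego and Dakić [1] went a long way towards the first half. They found that Dicke states, measured with resolution of order $\sqrt N$, behave as states of a quantum oscillator. They proved this for one noisy measurement and for any number of noiseless ones. The case of several noisy measurements was left as a conjecture, and the second half as an open question.

Here we supply both halves. At resolution $\sigma\sqrt N$, any sequence of noisy measurements on Dicke states converges to a sequence of quantum measurements on a bosonic field. Conversely, for *any* state shared by $L$ parties who measure $n$ times each, the statistics lie within $4Ln^2/\sigma^2$ of a classical model. The transition therefore takes place at $\sqrt N$, whatever the nature of the particles.

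## II. Coarse-graining and the limits of quantum behaviour

Earlier classicality results restrict the particles, the state or the settings. Kofler and Brukner [3] treat resolutions far above $\sqrt N$ for finite-dimensional particles. Navascués and Wunderlich [4] assume independent, identically distributed pairs. Ramanathan *et al.* [5] allow any state and dimension, but their general model covers correlations of mean values with at most $N$ settings per party.

On the quantum side, Ref. [2] exhibits a Bell violation at resolution $N^{1/2}$. The critical exponent $\alpha_c$ at which locality returns thus satisfies $\alpha_c\ge 1/2$, and an upper bound was left open there. Whether entanglement can be detected at exponents above $1/2$ was left open in [6].

Normalized intensities almost commute in pairs, but this does not give one classical model for infinitely many of them. The usual quantum de Finetti theorems would give one, at a cost polynomial [7] or logarithmic [8] in the dimension. The dimension-free theorem of [9] is in Hilbert–Schmidt norm, which does not control observables of large rank. Dimension-free shadow tomography [10] has a cost that grows with the number of observables. Our bound has neither dependence.

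### Origin of the methods

The quantum limit uses the Holstein–Primakoff representation [11], and its fields are the fluctuation operators of the quantum central limit theorem [12]. For the classical limit, we repeatedly enlarge the system until the ordinary de Finetti theorem applies. A doubling strategy of this kind also appears in the recent de Finetti theorem for LOCC measurements [13]. Our enlargement step is a canonical purification. Its error is controlled by a form of the factor-two optimality of the pretty good measurement [14], which is also used in [10]. We remove measurement back-action by a Lindeberg replacement, modelled on Campbell's randomized Hamiltonian simulation [15].

Section III fixes the scenario. Sections IV and V state the quantum and classical results, Section VI applies them to tests of non-classicality, and Section VII lists open questions. Proofs are in the appendices.

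## III. Setup

We use the scenario of [1], with $L$ parties.

### Macroscopic system

(i) *Particles.* Each party holds $N$ particles with a separable Hilbert space $\mathfrak h$. The joint state is $\rho_N\in\mathcal D(\mathfrak h^{\otimes LN})$.

(ii) *Decoherence and losses.* Before a party's $j$-th measurement, each of its particles independently undergoes a channel $\Gamma_j$ and survives with probability $p_j$. A lost particle is sent to an extra level $|\varnothing\rangle$, where it stays and where all observables vanish. The two effects form one channel $\Lambda_j$ on $\mathfrak h'=\mathfrak h\oplus\mathbb C|\varnothing\rangle$. Intensities ignore lost particles and particle order, so this gives the same statistics as the Fock-space description in [1].

### Coarse-grained measurements

(iii) *Intensities.* A setting is a single-particle observable $A$, normalized so that $\|A\|\le1$. The apparatus couples to $I(A)=\sum_{i=1}^N A^{(i)}$.

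(iv) *Resolution.* The pointer is Gaussian with standard deviation $\Delta=\sigma\sqrt N$. The Kraus operators are

$$K_N(x|A)=(2\pi\Delta^2)^{-1/4}\,e^{-(x-I(A))^2/4\Delta^2}.\tag{1}$$

An *experiment* is a choice of $\Lambda_1,A_1,\dots,\Lambda_n,A_n$ for each party. We write $P_N$ for the law of its $Ln$ outcomes and $\delta$ for total variation distance. The party index $\ell$ is omitted where possible.

### Absorbing the noise

Let $\hat A_j$ be the restriction to $\mathfrak h$ of $(\Lambda_j\circ\dots\circ\Lambda_1)^\dagger(A_j)$.

**Lemma 1.** *There is a separable space $\mathfrak k\supset\mathfrak h$, depending only on $\mathfrak h$ and $n$, such that every experiment has the same statistics as a noiseless one with observables $\tilde A_1,\dots,\tilde A_n$ on $\mathfrak k$. Each $\tilde A_j$ has norm at most $1$, compresses to $\hat A_j$ on $\mathfrak h$, and depends only on $A_j$ and $\Lambda_1,\dots,\Lambda_j$.*

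*Proof.* See Appendix A. ∎

## IV. Quantum theory at resolution $\sqrt N$

We first recall the notion introduced in [1].

**Definition 2.** A family of subspaces and a set of observables have *robust macroscopic quantum behaviour of order $n$* (robust MQB$_n$) if there are a Hilbert space $\mathfrak H$, a linear identification of the states with states $\rho$ on $\mathfrak H$, and incompatible measurements on $\mathfrak H$ with the following property. For all sufficiently weak noise, the affinely rescaled outcomes of $n$ consecutive measurements converge in distribution to the law with density

$$\operatorname{tr}\big[K_n\cdots K_1\,\rho\,K_1^\dagger\cdots K_n^\dagger\big],\tag{2}$$

where $K_j$ is the limit Kraus operator of the $j$-th measurement.

As in the $n=1$ theorem of [1], the limit Kraus operators and the rescaling may depend on the noise, but not on the state.

Fix a unit vector $|0\rangle\in\mathfrak h$. Let $\mathfrak D_N^d$ be the space of symmetric $N$-particle vectors with fewer than $d$ particles outside $|0\rangle$. For qubits it is spanned by the Dicke states $|N,k\rangle$ with $k<d$.

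Let $\mathfrak H$ be the bosonic Fock space over $\mathfrak k\ominus\mathbb C|0\rangle$. Let $J_N$ be the isometry from symmetric vectors into $\mathfrak H$ that deletes the occupation number of $|0\rangle$. For qubits, $J_N|N,k\rangle$ is the number state $|k\rangle$ of the mode $|1\rangle$, with all other modes empty. Define

$$c_j=\langle0|\tilde A_j|0\rangle,\qquad f_j=(\tilde A_j-c_j)|0\rangle,\qquad \Phi_j=a(f_j)+a^\dagger(f_j),$$

$$K_j(y)=(2\pi\sigma^2)^{-1/4}\,e^{-(y-\Phi_j)^2/4\sigma^2}.\tag{3}$$

**Theorem 3.** *Let $\rho_N$ be any state on $(\mathfrak D_N^d)^{\otimes L}$, and consider any experiment. Let $P_\infty$ be the law (2), with the operators (3) for each party and $\rho=J_N^{\otimes L}\rho_NJ_N^{\dagger\otimes L}$. Then the law $P_N'$ of the rescaled outcomes $y_j=(x_j-Nc_j)/\sqrt N$ satisfies*

$$\delta(P_N',P_\infty)\le\frac{4Ln}{\sigma\sqrt N}\Big(d+\frac{n^2}{\sigma^2}\Big).\tag{4}$$

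*Proof.* See Appendix B. ∎

The bound vanishes uniformly over states when $d=o(\sqrt N)$. If the embedded states converge in trace norm to some $\rho$, then no condition on $d$ is needed. Indeed, we can approximate $\rho$ by a state with a fixed number of excitations, apply (4), and use that measurements contract the trace distance.

The limit measurements are incompatible in the same way as those of [1]. Two settings $A,A'$ at step $j$ give fields with

$$[\Phi_j,\Phi_j']=\operatorname{tr}\big(\tau_j[A,A']\big),\qquad \tau_j=\Lambda_j\circ\dots\circ\Lambda_1(|0\rangle\langle0|).$$

For $\sigma_x$ and $\sigma_y$ this is nonzero under weak noise, so the two fields are conjugate quadratures. We have thus proved Conjecture 5 of [1].

**Corollary 4.** *The Dicke subspace and the non-diagonal qubit observables possess robust MQB$_n$ for every $n$. The convergence holds for noise of any strength.*

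Ref. [1] also expected that a single oscillator would suffice, with $|N,k\rangle\mapsto|k\rangle$ and Kraus operators proportional to

$$e^{-(X_\varphi-x)^2/2\beta^2},\qquad X_\varphi=X\cos\varphi+P\sin\varphi.\tag{5}$$

This stronger expectation is false. Noise that enters before the first measurement is also seen by the second, and the extra modes of $\mathfrak H$ carry that correlation.

**Proposition 5.** *Take qubits, $d\ge2$ and $A_1=A_2=\sigma_x$. Let the only noise be a survival probability $0<p<1$ before the first measurement. Then no widths $\beta_j$, angles $\varphi_j$ and affine rescalings make the operators (5) reproduce the limit statistics of all states.*

*Proof.* See Appendix C. ∎

## V. Classical theory beyond resolution $\sqrt N$

Given a probability measure $\mu$ on $\mathcal D(\mathfrak h)^L$, define a classical model $P_\mu$ as follows. Draw single-particle states $(\omega_1,\dots,\omega_L)$ from $\mu$, and output

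$$x_{\ell j}=N\operatorname{tr}(\omega_\ell\hat A_{\ell j})+\Delta\,g_{\ell j},\tag{6}$$

where the $g_{\ell j}$ are independent standard normal variables.

This model is local, because each party uses only its own $\omega_\ell$ and its own settings. It is also macrorealistic. Every intensity has a definite value at every step, and a measurement reads that value with an independent error and leaves the others unchanged.

**Theorem 6.** *For every separable $\mathfrak h$, all $N$ and $L$, and every state $\rho_N$, there is a measure $\mu$ depending only on $\rho_N$ such that, for all $n$, all $\Delta$ and every experiment,*

$$\delta(P_N,P_\mu)\le\frac{4Ln^2N}{\Delta^2}=\frac{4Ln^2}{\sigma^2}.\tag{7}$$

*Proof.* See Appendix E. ∎

This answers the question of scale in [1]: infinite-dimensional particles do not move the transition. The main ingredient is the next result, which assumes no symmetry of the state.

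**Theorem 7 (dimension-free de Finetti theorem for averages).** *Let $\mathfrak g$ be separable and $\rho\in\mathcal D(\mathfrak g^{\otimes N})$. There is a probability measure $\mu$ on $\mathcal D(\mathfrak g)$ with the following property. Measure every particle with the same POVM $E$, having bounded outcomes in some $\mathbb R^q$. Call the outcomes $z_1,\dots,z_N$ and put*

$$\bar z=\frac1N\sum_iz_i,\qquad V=\frac1N\sum_i\mathbb E|z_i|^2,\qquad Z=\int z\,dE(z).$$

*Then, for every such $E$ and every $F\in C^2(\mathbb R^q)$ whose Hessian has operator norm at most $\kappa$,*

$$\Big|\mathbb E F(\bar z)-\int F(\operatorname{tr}\omega Z)\,d\mu(\omega)\Big|\le\frac{6\kappa V}{N}.\tag{8}$$

*Proof.* See Appendix D. ∎

The idea is to discard a random quarter of the particles and take the canonical purification of the rest. This produces a system of about $3N/2$ particles. The discarded quarter already knew every average to accuracy $N^{-1/2}$, and this forces the mirror particles of the purification to know it too. The step therefore changes $\mathbb EF(\bar z)$ by only $O(\kappa V/N)$. On iterating, the errors form a geometric series, while the number of particles eventually exceeds any function of the dimension.

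### Optimality of the rate

The order $N/\Delta^2$ cannot be improved for models of the form (6). Take $L=n=1$, $\Delta\ge\sqrt N$, and maximally mixed particles carrying $8N$ anticommuting Hermitian involutions $A_s$. Every $\omega$ satisfies $\sum_s(\operatorname{tr}\omega A_s)^2\le1$. Hence, for any $\mu$, some $s$ has $\int(\operatorname{tr}\omega A_s)^2d\mu\le1/(8N)$.

For that setting, the model gives $\mathbb E\cos(x/\Delta)\ge e^{-1/2}[1-N/(16\Delta^2)]$. The true value is $e^{-1/2}\cos^N(1/\Delta)\le e^{-1/2}[1-3N/(8\Delta^2)]$. It follows that $\delta(P_N,P_\mu)\ge N/(11\Delta^2)$.

## VI. Tests of macroscopic non-classical behaviour

### Bell inequalities

Consider a Bell test with any number of settings and a score in $[0,1]$. By Theorem 6, its mean score exceeds the local bound by at most $4Ln^2/\sigma^2$. For $\Delta=N^\alpha$ with $\alpha>1/2$, this tends to zero even if the state, the dimension and the inequality all change with $N$. Together with the violation found in [2], this gives

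$$\alpha_c=\tfrac12 .$$

### Entanglement

Appendix E also shows that the fully separable state $\int\omega_1^{\otimes N}\otimes\dots\otimes\omega_L^{\otimes N}d\mu$ reproduces every experiment on $\rho_N$ to within $5Ln^2/\sigma^2$. For $\alpha>1/2$, entanglement therefore leaves no trace in the limit statistics, which answers the question in [6]. Detecting it with constant confidence requires at least of the order of $\sigma^2/(Ln^2)$ runs.

### Leggett–Garg inequalities

Let $a_i$ and $b_k$ be the signs of two consecutive outcomes, obtained with settings $A_i$ and $B_k$. Macrorealism requires

$$C=\langle a_1b_1\rangle+\langle a_1b_2\rangle+\langle a_2b_1\rangle-\langle a_2b_2\rangle\le2 .$$

Ref. [1] obtains $C\simeq2.42$ without noise. Theorem 6 gives $C\le2+128/\sigma^2$ for every system. Theorem 3 lets us include noise and obtain a larger violation at small $\sigma$.

**Proposition 8.** *Before each measurement, let the qubits be depolarized with visibility $v>0$ and survive with probability $p>0$. For every $\epsilon>0$ there are $\sigma>0$, $d$ and fixed coefficients $\psi_k$ such that $\sum_{k<d}\psi_k|N,k\rangle$ gives $C>3-\epsilon$ for all large $N$.*

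*Proof.* See Appendix F. ∎

This violation is caused by the back-action of the first measurement. It can exceed $2\sqrt2$ because that measurement resolves more than the recorded sign, as in [16].

## VII. Outlook and open questions

For intensity measurements with single-particle noise, quantum behaviour is robust at resolution $\sqrt N$ and disappears beyond it. Three questions remain.

- **Exact locality.** Theorem 6 bounds the distance to a local model. We do not know whether some finite, dimension-independent $\sigma$ makes the statistics exactly local.
- **Many measurements.** The dependence of (7) on $\sigma$ is optimal for models of the form (6), but the factor $Ln^2$ may be improvable.
- **Interactions.** Our particles evolve independently between measurements. Suitable many-body dynamics can violate macrorealism even under coarse-graining [17], and it would be useful to know which interactions preserve (7).

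## References

[1] M. Gallego and B. Dakić, *Quantum theory at the macroscopic scale*, arXiv:2409.03001.

[2] M. Gallego and B. Dakić, *Macroscopically nonlocal quantum correlations*, Phys. Rev. Lett. **127**, 120401 (2021).

[3] J. Kofler and Č. Brukner, Phys. Rev. Lett. **99**, 180403 (2007).

[4] M. Navascués and H. Wunderlich, Proc. R. Soc. A **466**, 881 (2010).

[5] R. Ramanathan, T. Paterek, A. Kay, P. Kurzyński and D. Kaszlikowski, Phys. Rev. Lett. **107**, 060405 (2011).

[6] M. Gisti, M. Gallego and B. Dakić, *Robust and indestructible macroscopic entanglement*, arXiv:2502.15339.

[7] M. Christandl, R. König, G. Mitchison and R. Renner, Commun. Math. Phys. **273**, 473 (2007).

[8] F. G. S. L. Brandão and A. W. Harrow, *Quantum de Finetti theorems under local measurements with applications*, arXiv:1210.6367.

[9] F. G. Jeronimo, P. Wu and H. Xu, *Optimal quantum de Finetti theorems via argmax rounding*, arXiv:2608.02590.

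[10] F. G. Jeronimo, Q. Huang and L. Liu, arXiv:2608.06345; S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2610.06781.

[11] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940); M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[12] D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields **82**, 527 (1989).

[13] *A quantum de Finetti theorem for full LOCC*, arXiv:2612.22902.

[14] H. Barnum and E. Knill, J. Math. Phys. **43**, 2097 (2002); H. K. Mishra, L. Lami and M. M. Wilde, *Near-optimal performance of square-root measurement for general score functions and quantum ensembles* (2025).

[15] E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).

[16] C. Budroni and C. Emary, Phys. Rev. Lett. **113**, 050401 (2014).

[17] J. Kofler and Č. Brukner, Phys. Rev. Lett. **101**, 090403 (2008).

## Appendix A: Proof of Lemma 1

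Give each particle $n$ ancillas with Hilbert space $\ell^2$, each in a fixed state $|e\rangle$. Put $\mathfrak k=\mathfrak h'\otimes(\ell^2)^{\otimes n}$, and identify $\mathfrak h$ with $\mathfrak h\otimes|e\rangle^{\otimes n}$. By Stinespring's theorem, $\Lambda_j$ is implemented by a unitary $U_j$ on the particle and its $j$-th ancilla.

Set $W_j=U_j\cdots U_1$ and $\tilde A_j=W_j^\dagger A_jW_j$. Since $K_N(x|A_j)=W_j^{\otimes N}K_N(x|\tilde A_j)W_j^{\dagger\otimes N}$, we have

$$K_N(x_n|A_n)U_n^{\otimes N}\cdots K_N(x_1|A_1)U_1^{\otimes N}=W_n^{\otimes N}K_N(x_n|\tilde A_n)\cdots K_N(x_1|\tilde A_1).$$

The final unitary does not affect probabilities. The other claims follow from the definition of $\tilde A_j$. ∎

We will use the pointer form of the noiseless experiment. Each party has $n$ Gaussian pointers with positions $Q_j$ and momenta $P_j$. The momenta are independent centred normal variables of variance $1/(4\Delta^2)$. The party applies

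$$e^{-iI(\tilde A_n)P_n}\cdots e^{-iI(\tilde A_1)P_1}\tag{A1}$$

and then measures the positions. This gives the Kraus operators (1).

## Appendix B: Proof of Theorem 3

Let $\mathcal N$ be the number operator on $\mathfrak H$, let $\Pi=1-|0\rangle\langle0|$, and put $s(k)=\sqrt{(1-k/N)_+}$. Write

$$\tilde A_j-c_j=|f_j\rangle\langle0|+|0\rangle\langle f_j|+B_j,\qquad B_j=\Pi(\tilde A_j-c_j)\Pi .$$

Here $\|f_j\|\le1$ and $\|B_j\|\le2$. The mode $|0\rangle$ holds $N-\mathcal N$ particles. Therefore $J_N$ carries $(I(\tilde A_j)-Nc_j)/\sqrt N$ to

$$F_j=a^\dagger(f_j)s(\mathcal N)+s(\mathcal N)a(f_j)+N^{-1/2}d\Gamma(B_j),$$

where $d\Gamma$ denotes second quantization. This formula defines a self-adjoint operator on all of $\mathfrak H$ that preserves the sector $\mathcal N\le N$.

We have $0\le1-s(k)\le\sqrt{k/N}$ for all $k$. The standard bounds on $a$, $a^\dagger$ and $d\Gamma$ then give

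$$\|(F_j-\Phi_j)\chi\|\le\frac{2\|f_j\|+\|B_j\|}{\sqrt N}\|(\mathcal N+1)\chi\|\le\frac4{\sqrt N}\|(\mathcal N+1)\chi\|.\tag{B1}$$

Let $\psi$ be a purification of $\rho$, and consider one party. For that party, $\mathcal N+1\le d$ on $\psi$. Write $\Phi(h)=a(h)+a^\dagger(h)$. Conjugation by $e^{-i\Phi(h)}$ turns $\mathcal N$ into $\mathcal N+\Phi(h')+\|h\|^2$ with $\|h'\|=\|h\|$. Hence

$$\|(\mathcal N+1)e^{-i\Phi(h)}\psi\|\le d+2\|h\|\sqrt d+\|h\|^2\le2(d+\|h\|^2).\tag{B2}$$

After rescaling, the pointer momenta $t_j$ have variance $1/(4\sigma^2)$. Fix their values and put $r=\sum_j|t_j|$. Duhamel's formula gives

$$\|(e^{-it_jF_j}-e^{-it_j\Phi_j})\chi\|\le|t_j|\sup_{|u|\le|t_j|}\|(F_j-\Phi_j)e^{-iu\Phi_j}\chi\|.$$

Apply this with $\chi=e^{-it_{j-1}\Phi_{j-1}}\cdots e^{-it_1\Phi_1}\psi$. By the Weyl relations, $e^{-iu\Phi_j}\chi$ equals $e^{-i\Phi(h)}\psi$ up to a phase, with $\|h\|\le r$. Summing over $j$ and using (B1) and (B2), we obtain

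$$\big\|\big(e^{-it_nF_n}\cdots e^{-it_1F_1}-e^{-it_n\Phi_n}\cdots e^{-it_1\Phi_1}\big)\psi\big\|\le\frac{8(dr+r^3)}{\sqrt N}.$$

The distance between the two final vectors of system and pointers is the $L^2$ norm of the left side over the $t_j$. Minkowski's inequality gives $\|r\|_{L^2}\le n/(2\sigma)$ and $\|r^3\|_{L^2}\le\sqrt{15}\,n^3/(2\sigma)^3$. The distance is thus at most

$$\frac1{\sqrt N}\Big(\frac{4dn}\sigma+\frac{\sqrt{15}\,n^3}{\sigma^3}\Big).$$

The unitaries of different parties commute, so these errors add over the $L$ parties. The distance between two unit vectors bounds the total variation distance of any measurement on them. This proves (4). ∎

## Appendix C: Proof of Proposition 5

Here $\tilde A_1=\tilde A_2$, so $f_1=f_2=f$, with $\langle1|f\rangle=p$ and $\|f\|^2=p$. Put $X=(a+a^\dagger)/\sqrt2$ for the mode $|1\rangle$. The limit outcomes of Theorem 3 satisfy $\mathbb Ey_j=\sqrt2\,p\langle X\rangle$ in every state, and $\mathbb Ey_1y_2=p$ in the vacuum.

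Suppose that another rescaling converges to outcomes $x_j$ described by (5). By convergence of types, passing to a subsequence if necessary, $(x_1,x_2)$ has the law of $(\lambda_1y_1+\nu_1,\lambda_2y_2+\nu_2)$ for state-independent constants $\lambda_j,\nu_j$.

In the model (5) we have $\mathbb Ex_j=\langle X_{\varphi_j}\rangle$, because the first measurement, averaged over its outcome, is a random displacement of mean zero. Compare the means for all states in the span of $|0\rangle$ and $|1\rangle$. This forces $\nu_j=0$, $X_{\varphi_j}=\varepsilon_jX$ and $\lambda_j=\varepsilon_j/(\sqrt2\,p)$, with $\varepsilon_j=\pm1$.

Both Kraus operators are now functions of $X$, so (5) predicts $\mathbb Ex_1x_2=\varepsilon_1\varepsilon_2/2$ in the vacuum. The true value is $\lambda_1\lambda_2p=\varepsilon_1\varepsilon_2/(2p)$. These differ when $p<1$. ∎

## Appendix D: Proof of Theorem 7

Until Step 4, all spaces are finite-dimensional. Transposes are taken in a fixed product basis. The canonical purification of a state $\tau$ is $|\sqrt\tau\rangle=\sum_s\sqrt\tau|s\rangle\otimes|s\rangle$. It satisfies

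$$\langle\sqrt\tau|B\otimes C^T|\sqrt\tau\rangle=\operatorname{tr}(\sqrt\tau B\sqrt\tau C),\tag{D1}$$

which is symmetric in $B$ and $C$.

**Lemma 9.** *Let $\tau$ be a marginal of a bipartite state. Measure the first system with a POVM $G$ and the second with any POVM, obtaining bounded real outcomes $u$ and $w$. Separately, measure $G\otimes G^T$ on $|\sqrt\tau\rangle$, obtaining $(u,u')$. Then*

$$\mathbb E(u-u')^2\le2\,\mathbb E(u-w)^2 .$$

*Proof.* Let $a$ and $b$ be the first-moment operators of the two POVMs. The second-moment operator of a POVM dominates the square of its first-moment operator, so $\eta=\mathbb Eu^2-\operatorname{tr}\tau a^2\ge0$. By (D1),

$$\mathbb E(u-u')^2=2\eta+\|[a,\sqrt\tau]\|_2^2,\qquad \mathbb E(u-w)^2\ge\eta+\epsilon^2,$$

where $\epsilon^2=\langle(a\otimes1-1\otimes b)^2\rangle$. It suffices to show that $\|[a,\sqrt\tau]\|_2^2\le2\epsilon^2$.

Purify the bipartite state as $\sum_ir_i|i\rangle|i'\rangle$. Here $|i\rangle$ is an eigenbasis of $\tau$ with eigenvalues $r_i^2$, and the $|i'\rangle$ are orthonormal vectors of the second system together with a purifying system. The matrix $c_{ik}=\langle k'|b|i'\rangle$ is Hermitian, and

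$$\epsilon^2\ge\sum_{i,k}|a_{ik}r_k-r_ic_{ik}|^2=\sum_{i,k}|a_{ik}r_i-r_kc_{ik}|^2 .$$

The equality follows by exchanging $i$ and $k$ and conjugating. Adding the two sums and using the parallelogram law,

$$2\epsilon^2\ge\tfrac12\sum_{i,k}\Big[(r_i+r_k)^2|a_{ik}-c_{ik}|^2+(r_i-r_k)^2|a_{ik}+c_{ik}|^2\Big]\ge\sum_{i,k}(r_i-r_k)^2|a_{ik}|^2 .$$

The last sum is $\|[a,\sqrt\tau]\|_2^2$. ∎

If $N\le12$, let $\mu$ be the point mass at the average one-particle marginal. Taylor expansion about $\mathbb E\bar z$ bounds the error by $\kappa V/2\le6\kappa V/N$. From now on, $N>12$.

### Step 1: enlarging the system

A *configuration* is a state of $M$ particles, each labelled either direct or mirror. Direct particles are measured with $E$, and mirror particles with $E^T$. We start from $\rho$, with all particles direct.

Given a configuration, put $r=\lfloor M/4\rfloor$ and $m=M-r$. Choose a uniformly random set $S$ of $m$ particles, and replace the configuration by the canonical purification of its marginal on $S$. The particles of $S$ keep their labels, and each copy receives the opposite label.

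The new configuration has $2m\ge3M/2$ particles. Its construction does not involve $E$ or $F$. The outcome of a uniformly chosen particle keeps the same law, so the averaged value of $V$ is unchanged.

### Step 2: the error of one enlargement

Let $\bar z$, $\bar z_S$ and $\bar z_{S^c}$ be the averages over the whole old configuration, over $S$ and over its complement. Given all outcomes, $\bar z_S$ has mean $\bar z$. The variance formula for sampling without replacement gives

$$\mathbb E|\bar z_S-\bar z|^2\le\frac{rV}{m(M-1)}=:v.\tag{D2}$$

The linear term of the Taylor expansion has mean zero, so

$$|\mathbb EF(\bar z_S)-\mathbb EF(\bar z)|\le\kappa v/2.\tag{D3}$$

Let $u$ and $u'$ be the averages over the two halves of the new configuration, whose overall average is $\bar z_{\rm new}=(u+u')/2$. By (D1), the pair $(u,u')$ is exchangeable and $u$ has the law of $\bar z_S$. Therefore

$$|\mathbb EF(\bar z_S)-\mathbb EF(\bar z_{\rm new})|=\Big|\mathbb E\Big[\tfrac12F(u)+\tfrac12F(u')-F\big(\tfrac{u+u'}2\big)\Big]\Big|\le\frac\kappa8\,\mathbb E|u-u'|^2.\tag{D4}$$

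Apply Lemma 9 for each $S$ and each coordinate, with the discarded particles as the second system. Since $\bar z_S-\bar z_{S^c}=(M/r)(\bar z_S-\bar z)$, we get

$$\mathbb E|u-u'|^2\le2\,\mathbb E|\bar z_S-\bar z_{S^c}|^2\le2(M/r)^2v.\tag{D5}$$

For $M\ge12$ we have $M/5\le r\le M/4$. Thus $(5r-M)(4r-M)\le0$, which is equivalent to $2r^2+M^2\le9r(2m-M)$. Combining (D2)–(D5),

$$|\mathbb EF(\bar z)-\mathbb EF(\bar z_{\rm new})|\le\frac{\kappa V}2\,\frac{2r^2+M^2}{2mr(M-1)}\le\frac{9\kappa V}2\Big(\frac1{M-1}-\frac1{2m-1}\Big).$$

These bounds telescope. If $\bar z^{(t)}$ is the average after $t$ enlargements, then for every $t$

$$|\mathbb EF(\bar z)-\mathbb EF(\bar z^{(t)})|\le\frac{9\kappa V}{2(N-1)}\le\frac{6\kappa V}N.\tag{D6}$$

### Step 3: the limit of many enlargements

Store each label in a bit attached to its particle. Average over the random choices and over all permutations of the particles. This gives a permutation-invariant state on $M_t\to\infty$ copies of $\mathfrak g\otimes\mathbb C^2$, each measured with $E\otimes|0\rangle\langle0|+E^T\otimes|1\rangle\langle1|$. The law of $\bar z^{(t)}$ is unchanged.

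We use the finite de Finetti theorem [7, Theorem II.7]: the $k$-particle marginal of a permutation-invariant state on $(\mathbb C^D)^{\otimes M}$ is within $4kD^2/M$, in trace norm, of a mixture $\int\Omega^{\otimes k}d\nu(\Omega)$. Apply it with $k_t=\lfloor\sqrt{M_t}\rfloor$ and $D=2\dim\mathfrak g$.

Let $\Omega_{00}$ and $\Omega_{11}$ be the diagonal blocks of $\Omega$ with respect to the label. Then $\omega=\Omega_{00}+\Omega_{11}^T$ is a state on $\mathfrak g$, and measuring $E$ on it gives the same outcome law as the labelled measurement on $\Omega$. Let $\mu_t$ be the law of $\omega$ under $\nu$. It does not depend on $E$ or $F$.

Now fix $E$ and $F$, and make three replacements.

1. Replace $\bar z^{(t)}$ by the average of the first $k_t$ outcomes. As in (D2) and (D3), this changes $\mathbb EF$ by $O(1/k_t)$.
2. Replace the state of these particles by the de Finetti mixture. Since $F$ is bounded on the convex hull of the outcomes, this costs $O(k_t/M_t)$.
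3. Replace the average of $k_t$ independent outcomes by its mean $\operatorname{tr}\omega Z$. By Taylor expansion, this costs $O(1/k_t)$.

Hence $\mathbb EF(\bar z^{(t)})-\int F(\operatorname{tr}\omega Z)\,d\mu_t\to0$. The set $\mathcal D(\mathfrak g)$ is compact, so a subsequence of $\mu_t$ converges weakly to some $\mu$. With (D6), this proves (8). The dimension affects only the speed of this last limit.

### Step 4: infinite dimension

Take finite-rank projectors $\Pi_s$ increasing to the identity. Let $\rho_s$ be the normalized compression of $\rho$ by $\Pi_s^{\otimes N}$, so that $\rho_s\to\rho$ in trace norm. Applying the finite-dimensional result to $\rho_s$ and the compressed POVMs gives measures $\mu_s$.

For linear $F$ we have $\kappa=0$. So (8) shows that the barycentre of $\mu_s$ is the average one-particle marginal $\bar\omega_s$ of $\rho_s$. These marginals converge in trace norm. We can therefore choose indices $s_1<s_2<\dots$ with $\operatorname{tr}\bar\omega_s(1-\Pi_{s_k})\le4^{-k}$ for all $s$ and $k$.

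For $\eta>0$, consider the set

$$\{\omega:\ \operatorname{tr}\omega(1-\Pi_{s_k})\le2^{-k}/\eta\ \text{ for all }k\ge1\}.$$

It is closed and totally bounded in trace norm, hence compact. By Markov's inequality, it has $\mu_s$-measure at least $1-\eta$ for every $s$. Prokhorov's theorem gives a weakly convergent subsequence of the $\mu_s$. The function $\omega\mapsto F(\operatorname{tr}\omega Z)$ is bounded and continuous, so (8) passes to the limit. ∎

## Appendix E: Proof of Theorem 6

### Step 1: removing the back-action

The unitary (A1) is the product over particles of the commuting unitaries

$$u_i=e^{-i\tilde A_n^{(i)}P_n}\cdots e^{-i\tilde A_1^{(i)}P_1}.$$

We replace each $u_i$ in turn by the channel that picks $j\in\{1,\dots,n\}$ uniformly and applies $v_{ij}=e^{-in\tilde A_j^{(i)}P_j}$. All these operations commute with the pointer momenta. Every intermediate state $\tau$ therefore has the initial Gaussian momentum distribution.

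Let $w$ be either $u_i$ or $v_{ij}$, and write the sum of its exponents as $-iH$. At fixed momenta, let $r=\sum_j|P_j|$ in the first case and $r=n|P_j|$ in the second. Then $\|w-1\|\le r$, and $R=w-1+iH$ satisfies $\|R\|\le r^2/2$. From the identity

$$w\tau w^\dagger-\tau+i[H,\tau]=R\tau+\tau R^\dagger+(w-1)\tau(w-1)^\dagger$$

and the Cauchy–Schwarz and Minkowski inequalities, we obtain

$$\|w\tau w^\dagger-\tau+i[H,\tau]\|_1\le(\mathbb Er^4)^{1/2}+\mathbb Er^2\le\frac{(1+\sqrt3)\,n^2}{4\Delta^2}.$$

The average over $j$ of the generators of the $v_{ij}$ equals the generator $H$ of $u_i$, so the first-order terms cancel. One replacement thus changes the state by at most $(1+\sqrt3)n^2/(2\Delta^2)$ in trace norm. All $LN$ replacements together change the outcome law, in total variation, by at most

$$\frac{1+\sqrt3}4\,\frac{Ln^2N}{\Delta^2}<0.7\,\frac{Ln^2N}{\Delta^2}.\tag{E1}$$

In the new experiment each particle couples to only one pointer, so all the observables involved commute. The experiment can then be described as follows. Each particle picks $j$ uniformly, is measured in $\tilde A_j$ with result $a$, and reports the vector $na\,e_j\in\mathbb R^n$, where $e_j$ is the $j$-th unit vector. The party reads the sum of these vectors plus Gaussian noise of width $\Delta$.

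Compressed to $\mathfrak h$, this single-particle measurement is a POVM with outcomes of length at most $n$. Its mean in a state $\omega$ is $(\operatorname{tr}\omega\hat A_j)_{j=1}^n$.

### Step 2: applying Theorem 7

Regard the $i$-th particles of all $L$ parties as one particle with space $\mathfrak g=\mathfrak h^{\otimes L}$. Theorem 7 gives a measure on $\mathcal D(\mathfrak g)$ that depends only on $\rho_N$. Let $\mu$ be the resulting law of the $L$ single-party marginals $(\omega_1,\dots,\omega_L)$.

Take the product of the $L$ POVMs from Step 1. Its outcomes lie in $\mathbb R^{Ln}$, and $V\le Ln^2$. Its mean in a state on $\mathfrak g$ is $(\operatorname{tr}\omega_\ell\hat A_{\ell j})_{\ell,j}$, which involves only the marginals.

For a Borel set $B\subset\mathbb R^{Ln}$, let $F(z)=\Pr[Nz+\Delta g\in B]$, with $g$ a standard normal vector. Then $\mathbb EF(\bar z)$ is the probability of $B$ in the new experiment, and the integral in (8) equals $P_\mu(B)$. Along any unit vector $e$,

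$$|\partial_e^2F(z)|=\frac{N^2}{\Delta^2}\Big|\mathbb E\big[1_B(Nz+\Delta g)\,((e\cdot g)^2-1)\big]\Big|\le\frac{N^2}{2\Delta^2}.$$

The inequality holds because the positive and negative parts of $(e\cdot g)^2-1$ each have mean less than $1/2$ (the exact value is $0.48\ldots$).

So (8) applies with $\kappa=N^2/(2\Delta^2)$ and gives an error of at most $3Ln^2N/\Delta^2$ for every $B$. Adding (E1) proves (7). ∎

### The separable state

For a product state $\bigotimes_\ell\omega_\ell^{\otimes N}$, the outcomes $z_i$ in Step 2 are independent and identically distributed. Taylor expansion about their mean bounds the distance to (6) by $\kappa V/(2N)\le Ln^2N/(4\Delta^2)$. Together with (E1), this is less than $Ln^2N/\Delta^2$. Averaging over $\mu$ and using (7) gives the bound $5Ln^2/\sigma^2$ stated in Section VI.

## Appendix F: Proof of Proposition 8

Put $\gamma=pv$, so that $\Lambda^\dagger$ multiplies each Pauli matrix by $\gamma$. Let the first and second settings be $A,B\in\{\sigma_x,\sigma_y\}$. Then $c_1=c_2=0$, and

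$$\langle1|f_1\rangle=\gamma\langle1|A|0\rangle,\qquad \langle1|f_2\rangle=\gamma^2\langle1|B|0\rangle,\qquad \langle f_1|f_2\rangle=\gamma\langle0|\Lambda^\dagger(AB)|0\rangle .$$

Hence $\operatorname{Im}\langle f_1|f_2\rangle$ is $0$ if $A=B$ and $\pm\gamma^2$ otherwise. In the limit model, the Heisenberg-picture readings of the rescaled pointers are

$$y_1=Q_1+\Phi_1,\qquad y_2=Q_2+\Phi_2-2\operatorname{Im}\langle f_1|f_2\rangle\,P_1 .$$

Prepare the mode $|1\rangle$ in the coherent state of amplitude $\sigma^{-2}+i\sigma^{-1/2}$. Each $y_j$ is then Gaussian. Its mean is $2\gamma^j\sigma^{-2}$ for the setting $\sigma_x$, and $2\gamma^j\sigma^{-1/2}$ for $\sigma_y$. Its variance is at most $1+\sigma^2$, except that $y_2$ has an additional variance $\gamma^4/\sigma^2$ when $A\ne B$.

Choose $A_1=B_2=\sigma_y$ and $A_2=B_1=\sigma_x$, and let $\sigma\to0$. In every case but one, the ratio of mean to standard deviation tends to $+\infty$, so the sign is $+1$ with probability tending to one. The exception is $y_2$ for the pair $(A_2,B_2)$. There the ratio is $O(\sigma^{1/2})$, so the sign becomes unbiased. Consequently $C\to1+1+1-0=3$.

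Fix $\sigma$ so that $C>3-\epsilon/3$. Truncate the coherent state at a level $d$ large enough to change $C$ by less than $\epsilon/3$. By Theorem 3, the corresponding superposition of Dicke states gives $C>3-\epsilon$ for all large $N$. ∎
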